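\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pn}{P_{\theta_n}^n}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\Large Intermediate efficiency of weighted goodness-of-fit\\[1mm]
statistics by elementary methods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\it Abstract}: This paper gives a short, self-contained proof of the theorem
of \'Cmiel, Inglot and Ledwina on the intermediate efficiencies of the
Borovkov-Sycheva, Eicker-Jaeschke and Anderson-Darling statistics relative to
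the Kolmogorov-Smirnov statistic. No strong approximation, Gaussian process or
functional limit theorem is used. The null tails of the supremum-type statistics
are bounded by Doob's inequality, and the null tail of the integral statistic by
an exact integration over spacings. Non-degenerate power is obtained by putting
the critical value at a median under the alternative. The argument needs weaker
assumptions than the original one. It also shows that the efficiency of the
truncated statistic is infinite under heavy-tailed alternatives, as those
authors suggested.

\section{Introduction}

Dividing the empirical process by its standard deviation is a classical way of
making a goodness-of-fit test sensitive in the tails; see Anderson and Darling
(1952), Borovkov and Sycheva (1968), Eicker (1979) and Jaeschke (1979). The same
weight underlies the higher criticism of Donoho and Jin (2004), and Ledwina
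(2026) reviews its use with two samples. It is natural to ask how many
observations the weighting saves.

Write $\hat F_n$ for the empirical distribution function of a sample
$X_1,\dots,X_n$ from $(0,1)$, and put $v(t)=\sqrt{t(1-t)}$. The statistics to be
compared are
\[
\cK_n=\sqrt n\sup_{0<t<1}|\hat F_n(t)-t|,\qquad
\cI_n=\Bigl\{n\int_0^1\frac{[\hat F_n(t)-t]^2}{v^2(t)}\,dt\Bigr\}^{1/2},
\tag{1.1}
\]
\[
\cS_n=\sqrt n\sup_{0<t<1}\frac{|\hat F_n(t)-t|}{v(t)},\qquad
\cE_n=\sqrt n\sup_{\kappa_n\le t\le1-\kappa_n}\frac{|\hat F_n(t)-t|}{v(t)},
\tag{1.2}
\]
where $\kappa_n\in(0,1/2)$. When $\kappa_n=\kappa$ is constant, $\cE_n$ is also
denoted by $\cG_n$. The statistic $\cM_n=\sqrt{\log(1+\cS_n)}$ defines the same
test as $\cS_n$.

\'Cmiel, Inglot and Ledwina (2020), cited below as CIL, found the efficiencies
of $\cG_n$, $\cE_n$, $\cI_n$ and $\cM_n$ relative to $\cK_n$. They used the
intermediate efficiency of Kallenberg (1983), in the pathwise form of Inglot et
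al.\ (2019). Under the null hypothesis their proof draws on the
Koml\'os-Major-Tusn\'ady approximation, the Darling-Erd\H os theorem, Borell's
inequality, and deviation theorems of Mason (1985) and Inglot and Ledwina (1990,
1993). Under the alternatives it establishes three theorems on asymptotic
distributions, by localizing the suprema and by weak convergence of weighted and
unweighted empirical processes. A general theorem of Inglot et al.\ (2019) then
converts these facts into sample sizes.

We derive all four efficiencies from the definition, using none of those
results. The outside tools are the inequalities of Doob, Chebyshev, Jensen and
Cauchy-Schwarz, Stirling's bound, and the central limit theorem for binomial
variables. Three observations make this possible. First, one standard martingale
estimate serves $\cK_n$, $\cG_n$, $\cE_n$ and $\cS_n$, under both the null
hypothesis and the alternatives. Second, on the logistic scale, the product of
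$\exp(\cI_n^2)$ and the null density depends only on the spacings, and it
factorizes. Third, a test that rejects above a median of its statistic under the
alternative has power close to $1/2$ whenever the atoms are small. So no
limiting distribution has to be studied.

Section 2 recalls the efficiency and the theorem of CIL. Sections 3 and 4 treat
the null hypothesis and the alternatives. The efficiencies are stated in
Section 5 and discussed in Section 6. The Appendix contains the proofs.

\section{Testing problem, alternatives and efficiency}

The observations are independent and identically distributed, and $\mathbb H_0$
says that their law is the uniform law $P_0$. The alternatives $P_{\theta_n}$
have distribution functions
\[
F_n(t)=t+\theta_nA(t),\qquad \theta_n\in(0,1),\quad\theta_n\to0,\quad
n\theta_n^2\to\infty. \tag{2.1}
\]
Here $A$ is a fixed continuous function on $[0,1]$ which vanishes at both ends
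but not identically. We assume (2.1) throughout and put $A^*=A/v$.

Let $U_1,U_2,\dots$ be independent uniform variables and let
$u_N(t)=N^{-1/2}\sum_{i\le N}[\one(U_i\le t)-t]$. Taking $X_i=F_n^{-1}(U_i)$
realizes a sample of any size $N$ from $P_{\theta_n}$ so that
\[
\sqrt N[\hat F_N(t)-t]=u_N(F_n(t))+\sqrt N\theta_nA(t). \tag{2.2}
\]

At level $\alpha\in(0,1)$, a statistic $\cT_n$ rejects when it exceeds
$c=c_{\cT}(\alpha,n)=\inf\{w:P_0^n(\cT_n>w)\le\alpha\}$. This critical value
satisfies
\[
P_0^n(\cT_n>c)\le\alpha\le P_0^n(\cT_n\ge c). \tag{2.3}
\]
Let $\mathbb L$ consist of the sequences of levels with $\alpha_n\to0$ and
$\log(1/\alpha_n)=o(n)$. Finitely many initial terms play no role. For such a
sequence set
\[
\beta_n=\Pn\bigl(\cT_n>c_{\cT}(\alpha_n,n)\bigr),\qquad
\pi_n(N)=P_{\theta_n}^N\bigl(\cK_N>c_{\cK}(\alpha_n,N)\bigr),
\]
\[
N_n=\inf\{M\ge1:\pi_n(N)\ge\beta_n\text{ for all }N\ge M\}.
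\]
Let $\mathbb L^*$ be the part of $\mathbb L$ on which
$0<\liminf\beta_n\le\limsup\beta_n<1$. Following Inglot et al.\ (2019), the
{\it intermediate efficiency} $e_{\cT\cK}$ exists and equals $e\in[0,\infty]$ if
$\mathbb L^*$ is nonempty and $N_n/n\to e$ for every
$\{\alpha_n\}\in\mathbb L^*$.

The result to be proved is the following. Parts (i)--(iii) are Theorem 4 of CIL
and part (iv) is their Theorem 5. All numbering refers to the arXiv version of
June 2019.

\medskip\noindent
{\bf Theorem A} (CIL). {\it The efficiencies below exist and have the stated
values.
\begin{itemize}
\item[\rm(i)] $e_{\cG\cK}=\sup_{[\kappa,1-\kappa]}|A^*|^2/(4\|A\|_\infty^2)$.
\item[\rm(ii)] $e_{\cE\cK}=\|A^*\|_\infty^2/(4\|A\|_\infty^2)$, provided that
$A^*(0+)=A^*(1-)=0$, $\kappa_n\to0$, $\liminf n\kappa_n/\log^2n>0$,
$\theta_n=o(\sqrt{\kappa_n})$ and $n\theta_n^2/\log\log n\to\infty$.
\item[\rm(iii)] $e_{\cI\cK}=\|A^*\|_2^2/(2\|A\|_\infty^2)$, provided that
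$\int_0^1|A|^{2\ell}/v^2<\infty$ for some $\ell\in(0,1/2)$.
\item[\rm(iv)] $e_{\cM\cK}=0$, provided that
$\log(n\theta_n^2)/\log\log n\to\infty$ and that, for some $\varpi\in[0,1/2)$,
the function $A/v^{2-2\varpi}$ is bounded and $\theta_n=o(n^{-\varpi})$.
\end{itemize}}

\noindent
Part (i) tacitly requires that $A$ does not vanish on the whole of
$[\kappa,1-\kappa]$, since otherwise $\mathbb L^*$ is empty. Remark 3 covers
that case.

\section{Tail bounds and moderate deviations under $\mathbb H_0$}

For $0<a\le1/4$ define
\[
Z_n(a)=\sup_{0<t<1}\frac{|u_n(t)|}{\sqrt{\max\{v^2(t),a\}}},\qquad
D_n=\sup_{0<t<1}\frac{|u_n(t)|}{\sqrt n\,v^2(t)}.
\]
We have $v^2\le1/4$ everywhere and $v^2\ge\kappa_n/2$ on
$[\kappa_n,1-\kappa_n]$. Hence, under $\mathbb H_0$ with $X_i=U_i$,
\[
2\cK_n=Z_n(1/4),\qquad \cE_n\le Z_n(\kappa_n/2). \tag{3.1}
\]

\begin{lemma}
For all $n\ge1$, $x>0$, $q>1$ and $0<a\le1/4$,
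\[
\Pr(Z_n(a)>x)\le4\Bigl(1+\frac{\log(1/a)}{\log q}\Bigr)
\exp\Bigl\{-\frac{x^2}{2q(1+x/\sqrt{na})}\Bigr\}. \tag{3.2}
\]
Moreover, $\Pr(D_n>x)\le4/x$.
\end{lemma}

\begin{lemma}
For all $n\ge1$ and $x>0$,
\[
P_0^n(\cI_n>x)\le28(1+x^2)e^{-x^2}. \tag{3.3}
\]
\end{lemma}

Lower bounds with the same exponents come from the sign statistic and the sample
mean. Together they give the moderate deviations.

\begin{proposition}
Let $n$ and $x$ vary so that $x\to\infty$ and $x^2/n\to0$. Then
\[
-\log P_0^n(\cK_n>x)\sim2x^2,\qquad -\log P_0^n(\cI_n>x)\sim x^2.
\]
If also $x^2/(n\kappa_n)\to0$ and $x^2/\log\log(2/\kappa_n)\to\infty$, then
$-\log P_0^n(\cE_n>x)\sim x^2/2$.
\end{proposition}

For $\cS_n$ two rough facts suffice.

\begin{lemma}
For $x\ge1$ we have $P_0^n(\cS_n>x)\ge1/(8x^2)$. Under $\mathbb H_0$,
$\cS_n=O_P(\sqrt{\log\log n})$.
\end{lemma}

\noindent
{\bf Remark 1.} The method behind (3.2), a martingale inequality on geometric
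blocks, is classical; see James (1975) and Chapter 11 of Shorack and Wellner
(1986). Reeve (2024) gives recent bounds of a similar kind. The bound on $D_n$
goes back to Daniels (1945), and the lower bounds in Proposition 1 use the usual
change of measure of large deviation theory.

We have not found (3.3) in the literature. The closest results known to us are
those of Groeneboom and Shorack (1981) and Inglot and Ledwina (1993). Our
starting identity (A.2) is a rearrangement of the computing formula of Anderson
and Darling (1954). For $n=1$ it is the known expression for the continuous
ranked probability score of the logistic law; cf.\ Jordan et al.\ (2019). The
integration over spacings is familiar from the one-dimensional self-gravitating
gas; cf.\ Rybicki (1971).

\section{Behavior of the statistics under the alternatives}

Put $m_n=\sup_{[\kappa_n,1-\kappa_n]}|A^*|$ and $b_n=\sqrt n\,\theta_nm_n$. We
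attach one assumption to each weighted statistic:
\begin{align*}
\text{for }\cE_n:&\qquad b_n^2/(n\kappa_n)\to0\quad\text{and}\quad
 b_n^2/\log\log(2/\kappa_n)\to\infty; \tag{4.1}\\
\text{for }\cI_n:&\qquad \int_0^1\frac{|A(t)|}{v^2(t)}\,dt<\infty; \tag{4.2}\\
\text{for }\cS_n:&\qquad \|A^*\|_\infty<\infty\quad\text{and}\quad
 n\theta_n^2/\log\log n\to\infty. \tag{4.3}
\end{align*}
Since $\log\log(2/\kappa_n)>\log\log4>0$, condition (4.1) forces $b_n\to\infty$
and $n\kappa_n\to\infty$. Since $A$ is bounded, (4.2) gives $\|A^*\|_2<\infty$.

\begin{lemma}
Under $P_{\theta_n}^N$, the difference $\cK_N-\sqrt N\theta_n\|A\|_\infty$ is
bounded in probability, uniformly in $N$ and $n$. Under $\Pn$ the following hold.
\begin{itemize}
\item[\rm(i)] Given (4.1), $\cE_n/b_n\to1$ in probability.
\item[\rm(ii)] Given (4.2), $\cI_n=\sqrt n\,\theta_n\|A^*\|_2+O_P(1)$.
\item[\rm(iii)] Given (4.3), both $\cS_n/(\sqrt n\,\theta_n)$ and its reciprocal
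are $O_P(1)$.
\end{itemize}
\end{lemma}

The next lemma replaces the study of asymptotic distributions.

\begin{lemma}
Let $\cT_n$ be $\cI_n$, $\cS_n$, or $\cE_n$, and assume (4.1) in the last case.
Let $w_n$ be a median of $\cT_n$ under $\Pn$. If $\alpha_n=P_0^n(\cT_n>w_n)$
lies in $(0,1)$ for large $n$, then the powers at these levels satisfy
$\beta_n\to1/2$.
\end{lemma}

\section{Efficiencies of $\cG_n$, $\cE_n$, $\cI_n$ and $\cM_n$ relative to $\cK_n$}

To first order, the sample size needed by the benchmark is determined by the
level. This is the argument of Kallenberg (1983); see also Inglot et al.\ (2019)
and Inglot (2019). We prove the form that we use.

\begin{lemma}
Suppose that $\{\alpha_n\}\in\mathbb L$ and
\[
e_n:=\frac{\log(1/\alpha_n)}{2n\theta_n^2\|A\|_\infty^2}\to e\in[0,\infty].
\tag{5.1}
\]
If $\limsup\beta_n<1$, then $\limsup N_n/n\le e$. If $\liminf\beta_n>0$, then
$\liminf N_n/n\ge e$.
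\end{lemma}

\begin{theorem}
Under the alternatives (2.1), the efficiencies below exist and have the stated
values.
\begin{itemize}
\item[\rm(i)] If (4.1) holds and $m_n\to m\in(0,\infty]$, then
$e_{\cE\cK}=m^2/(4\|A\|_\infty^2)$.
\item[\rm(ii)] If (4.2) holds, then $e_{\cI\cK}=\|A^*\|_2^2/(2\|A\|_\infty^2)$.
\item[\rm(iii)] If (4.3) holds, then $e_{\cM\cK}=e_{\cS\cK}=0$.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark 2.} Theorem 1 contains Theorem A, as we now check part by part.

For A(i), take $\kappa_n=\kappa$. Then $m_n$ is a positive constant and (4.1)
follows from (2.1).

For A(ii), $A^*$ is bounded and $m_n\to\|A^*\|_\infty\in(0,\infty)$. So
$\theta_n=o(\sqrt{\kappa_n})$ is the first half of (4.1). It also gives
$\kappa_n\ge\theta_n^2\ge2/n$ for large $n$. Thus
$\log\log(2/\kappa_n)\le\log\log n$, and the second half follows.

For A(iii), the bound $|A|\le\|A\|_\infty^{1-2\ell}|A|^{2\ell}$ gives (4.2).

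For A(iv), $|A^*|\le Cv^{1-2\varpi}\le C$ for a constant $C$, and
$n\theta_n^2\ge\log n$ for large $n$. This gives (4.3).

\medskip\noindent
{\bf Remark 3.} Suppose that $A=0$ on $[\kappa,1-\kappa]$. By (2.2), $\cG_n$ then
has its null law under $\Pn$. So $\beta_n\le\alpha_n\to0$, the set $\mathbb L^*$
is empty, and the definition of efficiency does not apply. The value $0$ given by
A(i) is still correct in the following sense. By Lemma 6, $N_n/n\to0$ whenever
$\alpha_n\to0$ and $\log(1/\alpha_n)=o(n\theta_n^2)$.

\medskip\noindent
{\bf Remark 4.} Section 9 of CIL concerns heavy tails, that is, $m_n\to\infty$.
It shows that the ratio of the intermediate slopes of $\cE_n$ and $\cK_n$
diverges, and leaves open whether $e_{\cE\cK}=\infty$, because non-degeneracy of
the power was not available. The assumptions made there include
$\theta_n^2m_n^2/\kappa_n\to0$ and $n\theta_n^2/\log\log(1/\kappa_n)\to\infty$,
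which imply (4.1). Theorem 1(i) with $m=\infty$ therefore answers the question
affirmatively.

\section{Discussion}

The efficiency depends on the level only through $\log(1/\alpha_n)$, and only to
first order. A law of large numbers locates the critical value accurately enough
for this, and the factors in front of the exponentials in (3.2) and (3.3) do no
harm. The one remaining requirement is that some level gives non-degenerate
power, and a median provides such a level.

This explains why several assumptions disappear. For $\cE_n$ we need neither the
vanishing of $A^*$ at the ends nor $\liminf n\kappa_n/\log^2n>0$. For $\cM_n$ we
need no polynomial rate for $\theta_n$. On the other hand, CIL also describe the
fluctuations of $\cE_n$, $\cS_n$ and $\cI_n$ around their centering constants.
Those results are of independent interest. They are not needed for the
efficiencies and are not reproved here.

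\section*{Appendix: Proofs}

\subsection*{A.1. Proof of Lemma 1}

The process $\one(U_i>t)/(1-t)$, $0\le t<1$, is a right-continuous martingale,
because $\Pr(U_i>t'\mid U_i>t)=(1-t')/(1-t)$ for $t<t'$. Hence so is
\[
W(t)=\frac{u_n(t)}{1-t}=\frac1{\sqrt n}\sum_{i=1}^n\xi_i(t),\qquad
\xi_i(t)=1-\frac{\one(U_i>t)}{1-t}.
\]
For $t\le1/2$ the variable $\xi_i(t)$ is centered, is bounded by $1$ in absolute
value, and has variance $s(t)=t/(1-t)\le1$. So for $0<h<1$,
\[
Ee^{\pm h\xi_i(t)}\le1+s(t)\sum_{k\ge2}\frac{h^k}{k!}
\le\exp\Bigl\{\frac{s(t)h^2}{2(1-h)}\Bigr\}.
\]
Let $0<s\le1$ and $y>0$. Doob's inequality for the submartingales
$e^{\pm\lambda W}$, with $\lambda=y/(s+y/\sqrt n)$ and $h=\lambda/\sqrt n$, gives
\[
\Pr\Bigl(\sup_{t:\,s(t)\le s}|W(t)|>y\Bigr)
\le2\exp\Bigl\{-\frac{y^2}{2(s+y/\sqrt n)}\Bigr\}. \tag{A.1}
\]

Suppose that the ratio defining $Z_n(a)$ exceeds $x$ at some $t\le1/2$. Since
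$v^2(t)=(1-t)^2s(t)$, this implies $|W(t)|>x\sqrt{\max\{s(t),a\}}$. Let $s$ be
the smallest of the numbers $1,q^{-1},q^{-2},\dots$ that is at least
$\max\{s(t),a\}$. Then $s\ge a$, $s(t)\le s$ and $|W(t)|>x\sqrt{s/q}$. There are
at most $1+\log(1/a)/\log q$ possible values of $s$. For each of them, the bound
(A.1) with $y=x\sqrt{s/q}$ is at most twice the exponential in (3.2). The
reflection $U_i\mapsto1-U_i$ handles $t\ge1/2$, and (3.2) follows.

Next, $R=1-W/\sqrt n$ is a nonnegative martingale with mean $1$. For $t\ge1/2$
the ratio defining $D_n$ is at most $2|R(t)-1|$. If it exceeds $x\ge2$, then
$R(t)>x/2$. By Doob's inequality, $\Pr(\sup R>x/2)\le2/x$. Reflection gives
$\Pr(D_n>x)\le4/x$. For $x<2$ this bound is trivial. \done

\subsection*{A.2. Proof of Lemma 2}

Let $L(z)=1/(1+e^{-z})$, so that $L'=L(1-L)$. Put $Y_i=L^{-1}(X_i)$. Let $H$ be
the empirical distribution function of the $Y_i$, and let
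$d_k=Y_{(k+1)}-Y_{(k)}$, $1\le k<n$, be their spacings. The substitution
$t=L(z)$ gives $\cI_n^2=n\int_{\mathbb R}(H-L)^2dz$. Now
\[
n[H(z)-L(z)]^2=\sum_{i=1}^n[\one(Y_i\le z)-L(z)]^2-nH(z)[1-H(z)],
\]
and the $i$th term of the sum has integral
\[
\int_0^{X_i}\frac{t}{1-t}\,dt+\int_{X_i}^1\frac{1-t}{t}\,dt
=-1-\log[X_i(1-X_i)]=-1-\log L'(Y_i).
\]
Since $H=k/n$ on the $k$th spacing, we obtain the identity
\[
\cI_n^2=-n-\sum_{i=1}^n\log L'(Y_i)-\sum_{k=1}^{n-1}\frac{k(n-k)}n\,d_k.
\tag{A.2}
\]

Under $\mathbb H_0$ the ordered $Y_i$ have density $n!\prod_iL'(y_i)$. Pass to
the coordinates $r=Y_{(1)}\in\mathbb R$ and
$d=(d_1,\dots,d_{n-1})\in(0,\infty)^{n-1}$; the Jacobian is $1$. By (A.2), the
density multiplied by $\exp(\cI_n^2)$ equals
\[
n!\,e^{-n}\prod_{k=1}^{n-1}e^{-k(n-k)d_k/n},
\]
which does not depend on $r$. By Stirling's bound, its integral over $d$ is
\[
n!\,e^{-n}\frac{n^{n-1}}{[(n-1)!]^2}=\frac{n^{n+1}e^{-n}}{n!}
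\le\sqrt{\frac n{2\pi}}. \tag{A.3}
\]

It remains to bound the range of $r$. Fix $d$ and $y\ge1$. Then
$\cI_n=\sqrt n\,\|H_d-L(\cdot+r)\|$, where the norm is that of
$L_2(\mathbb R)$ and $H_d=H(\cdot+r)$ depends on $d$ only. Suppose that two
values of $r$, at distance $h$, both give $\cI_n^2\le y$. The triangle inequality
yields $\|L(\cdot+h)-L\|^2\le4y/n$. On the other hand,
\[
\int_{-1-h}^1[L(z+h)-L(z)]\,dz=\int_1^{1+h}L-\int_{-1-h}^{-1}L
\ge h[L(1)-L(-1)]\ge\frac h{\sqrt5}.
\]
By the Cauchy-Schwarz inequality, $h^2/5\le4(h+2)y/n$. Therefore
\[
h\le20y/n+\sqrt{40y/n}\le27y/\sqrt n.
\]
So for every $d$ the set $\{r:\cI_n^2\le y\}$ has Lebesgue measure at most
$27y/\sqrt n$. With (A.3) this gives
\[
E_0\bigl[e^{\cI_n^2}\,\one(\cI_n^2\le y)\bigr]\le\frac{27y}{\sqrt{2\pi}}\le11y,
\qquad y\ge1.
\]
Finally, split $\{\cI_n>x\}$ into the events $\{x^2+j<\cI_n^2\le x^2+j+1\}$,
$j\ge0$. Then
\[
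P_0^n(\cI_n>x)\le11\sum_{j\ge0}(x^2+j+1)e^{-x^2-j}
\le\frac{11(1+x^2)e^{-x^2}}{(1-e^{-1})^2},
\]
which implies (3.3). \done

\subsection*{A.3. Proof of Proposition 1}

For $\cI_n$ the upper bound on the probability is (3.3). For $\cK_n$ and $\cE_n$
use (3.1) and (3.2). With $q$ fixed, the assumptions make $x/\sqrt{na}$ tend to
$0$ and the factor before the exponential equal to $e^{o(x^2)}$. Then let
$q\downarrow1$.

For the lower bounds, let $f$ be a fixed bounded function with $\int_0^1f=0$ and
$\int_0^1f^2=1$. Put $V=n^{-1/2}\sum_if(X_i)$ and $B=\{V>x\}$. We claim that
\[
-\log P_0^n(B)\le(1+o(1))\,x^2/2. \tag{A.4}
\]
Let $h=(x+\sqrt x)/\sqrt n$, which tends to $0$, and let $Q$ be the law of a
sample from the density $1+hf$. Under $Q$, $V$ has mean $x+\sqrt x$ and variance
at most $\|f\|_\infty^2$. So $Q(B)\to1$ by Chebyshev's inequality. Jensen's
inequality on $B$ and on its complement gives
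\[
-Q(B)\log P_0^n(B)-\log2\le E_Q\log\frac{dQ}{dP_0^n}
=n\int_0^1(1+hf)\log(1+hf)=\frac{nh^2}2(1+O(h)).
\]
This proves (A.4).

For $f=\one_{(0,1/2]}-\one_{(1/2,1)}$ we have
$V=2\sqrt n[\hat F_n(1/2)-1/2]$, so $V\le\cE_n$ and $V\le2\cK_n$. For
$f(t)=\sqrt{12}\,(1/2-t)$ we have
\[
V=\sqrt{12n}\int_0^1[\hat F_n(t)-t]\,dt\le\sqrt{12}\,\|v\|_2\,\cI_n
=\sqrt2\,\cI_n.
\]
Apply (A.4) at $x$, $2x$ and $\sqrt2x$, respectively. \done

\subsection*{A.4. Proof of Lemma 3}

Put $p=1/(4nx^2)$. If some observation is at most $p$, then
$\cS_n\ge\sqrt n(1/n-p)/\sqrt p\ge3x/2$. This event has probability
$1-(1-p)^n\ge1-e^{-np}\ge np/2=1/(8x^2)$.

Next put $a=(\log\log n)/n$. Treating the sets $\{v^2\ge a\}$ and $\{v^2<a\}$
separately gives $\cS_n\le Z_n(a)+\sqrt{na}\,D_n$. By (3.2) with $q=2$,
\[
\Pr\bigl(Z_n(a)>5\sqrt{na}\bigr)=O(\log n)\,(\log n)^{-25/24}\to0.
\]
Since $D_n=O_P(1)$, the second assertion follows. \done

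\subsection*{A.5. Proof of Lemma 4}

In each case we apply the triangle inequality to (2.2). First,
$\bigl|\cK_N-\sqrt N\theta_n\|A\|_\infty\bigr|\le Z_N(1/4)/2$, which is bounded
in probability uniformly in $N$ by (3.2). For the weighted statistics we use
that $v^2$ is $1$-Lipschitz, so that
\[
|v^2(F_n(t))-v^2(t)|\le\theta_n|A(t)|. \tag{A.5}
\]

(i) On $[\kappa_n,1-\kappa_n]$ we have $v^2\ge\kappa_n/2$. By (A.5) and (4.1),
on this interval
\[
\Bigl|\frac{v^2(F_n(t))}{v^2(t)}-1\Bigr|\le\theta_nm_n\sqrt{2/\kappa_n}\to0.
\tag{A.6}
\]
So for large $n$ we have $\max\{v^2(F_n(t)),\kappa_n/2\}\le2v^2(t)$ there, and
$|\cE_n-b_n|\le\sqrt2\,Z_n(\kappa_n/2)$. By (4.1) and (3.2) with $q=2$,
$\Pr(Z_n(\kappa_n/2)>\epsilon b_n)\to0$ for every $\epsilon>0$.

(ii) By Fubini's theorem, (A.5) and (4.2),
\[
E\bigl(\cI_n-\sqrt n\,\theta_n\|A^*\|_2\bigr)^2
\le E\int_0^1\frac{u_n^2(F_n)}{v^2}=\int_0^1\frac{v^2(F_n)}{v^2}
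\le1+\theta_n\int_0^1\frac{|A|}{v^2}=O(1).
\]

(iii) The reciprocal is $O_P(1)$ because $\cS_n\ge2\cK_n$. For the other bound,
put $m=\|A^*\|_\infty$, $v=v(t)$ and $\tilde v=v(F_n(t))$. If $\tilde v=0$, then
$u_n(F_n(t))=0$. Otherwise
\[
\frac1v\le\frac1{\tilde v}+\frac{\theta_nm}{\tilde v^2}.
\]
This is clear when $\tilde v\le v$. When $\tilde v>v$, it follows from (A.5),
which gives $\tilde v^2/v\le v+\theta_nm\le\tilde v+\theta_nm$. Consequently
\[
\cS_n\le\sup_{0<t<1}\frac{|u_n(t)|}{v(t)}+\sqrt n\,\theta_nm\,(D_n+1).
\]
The right side is $O_P(\sqrt n\,\theta_n)$ by Lemmas 1 and 3 and (4.3). \done

\subsection*{A.6. Proof of Lemma 5}

Let $\Omega_n=(0,1)^n$; in the case of $\cE_n$, remove the samples having a
coordinate equal to $\kappa_n$ or $1-\kappa_n$. This set is open and has full
measure under $\Pn$. We first show that
\[
\cT_n\text{ is continuous on }\Omega_n\qquad\text{and}\qquad
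\sup_w\Pn(\cT_n=w)\to0. \tag{A.7}
\]

For $\cI_n$, continuity is seen from (A.2). The last sum in (A.2) equals
$n^{-1}\sum_{i<j}|Y_i-Y_j|$, and $-\log L'$ is strictly convex. So, with
$Y_2,\dots,Y_n$ fixed, $\cI_n^2$ is strictly convex in $Y_1$ on each of the
intervals into which these points cut the line. It thus takes each value finitely
often. As $Y_1$ has no atoms, neither has $\cI_n$.

For the suprema, note that for each $p\in[0,1]$ the function
\[
g_p(t)=\frac{p-t}{v(t)}=p\sqrt{\frac{1-t}t}-(1-p)\sqrt{\frac t{1-t}}
\]
is strictly decreasing, and that $g_0(0+)=g_1(1-)=0$. Hence $\cS_n/\sqrt n$ is
the largest of the numbers $|g_{j/n}(X_{(i)})|$ with $1\le i\le n$ and
$j\in\{i-1,i\}$. For $\cE_n/\sqrt n$, keep the $i$ with
$\kappa_n<X_{(i)}<1-\kappa_n$ and add the two numbers $|\hat F_n(t)-t|/v(t)$,
$t\in\{\kappa_n,1-\kappa_n\}$. Continuity on $\Omega_n$ follows.

No variable $|g_{j/n}(X_i)|$ has atoms, so only the two added terms can create
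any. At these two points $n\hat F_n(t)$ is binomial. By (A.6), its variance is
$(1+o(1))\,n\kappa_n(1-\kappa_n)\to\infty$. By the central limit theorem, its
largest atom tends to $0$. This proves (A.7).

Now let $c=c_{\cT}(\alpha_n,n)$. Then $c\le w_n$, and (2.3) gives
$P_0^n(c<\cT_n<w_n)=0$. The set $\{c<\cT_n<w_n\}\cap\Omega_n$ is open and has
Lebesgue measure zero, so it is empty. Therefore
\[
\Pn(\cT_n>w_n)\le\beta_n\le\Pn(\cT_n\ge w_n).
\]
These two bounds enclose $1/2$, and their difference tends to $0$ by (A.7). \done

\subsection*{A.7. Proof of Lemma 6}

Put $l_n=\log(1/\alpha_n)$, and let $N=N(n)$ be any sequence of integers with
$\liminf N/n>0$. Then $l_n\to\infty$ and $l_n=o(N)$. For $0<\epsilon<1$,
Proposition 1 gives
\[
-\log P_0^N\bigl(\cK_N>(1\pm\epsilon)\sqrt{l_n/2}\bigr)\sim(1\pm\epsilon)^2l_n.
\]
Hence $c_{\cK}(\alpha_n,N)\sim\sqrt{l_n/2}$. By Lemma 4, under $P_{\theta_n}^N$,
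\[
\frac{\cK_N}{c_{\cK}(\alpha_n,N)}=(1+o(1))\sqrt{\frac N{ne_n}}+o_P(1).
\]
If $e<\rho<\infty$, it follows that $\pi_n(N)\to1$ along every sequence
$N\ge\rho n$. In other words, $\inf_{N\ge\rho n}\pi_n(N)\to1$. When
$\limsup\beta_n<1$, this gives $N_n\le\lceil\rho n\rceil$ for large $n$.

If $0<\rho<e$, then $\pi_n(\lfloor\rho n\rfloor)\to0$. When $\liminf\beta_n>0$,
this gives $N_n>\lfloor\rho n\rfloor$ for large $n$. In both cases let
$\rho\to e$. \done

\subsection*{A.8. Proof of Theorem 1}

Let $\cT_n$ be $\cE_n$, $\cI_n$ or $\cS_n$, and let $e$ be the asserted
efficiency. Call a sequence $\{w_n\}$ {\it central} if $\Pn(\cT_n>w_n)$ stays
bounded away from $0$ and $1$ for large $n$.

\medskip\noindent
{\it Claim. If $\{w_n\}$ is central and
$P_0^n(\cT_n>w_n)\le\alpha_n\le P_0^n(\cT_n\ge w_n)$, then
$\{\alpha_n\}\in\mathbb L$ and (5.1) holds.}

\medskip
For $\cE_n$, Lemma 4(i) forces $w_n\sim b_n$. By (4.1), Proposition 1 applies at
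$x=w_n$ and at $x=w_n-1$. It gives $\log(1/\alpha_n)\sim n\theta_n^2m_n^2/2$.

For $\cI_n$, Lemma 4(ii) forces $w_n\sim\sqrt n\,\theta_n\|A^*\|_2$. In the same
way, $\log(1/\alpha_n)\sim n\theta_n^2\|A^*\|_2^2$. In both cases
$\log(1/\alpha_n)$ tends to infinity and is $o(n)$.

For $\cS_n$, Lemma 4(iii) keeps $w_n/(\sqrt n\,\theta_n)$ between two positive
constants for large $n$. By Lemma 3 and (4.3), $\alpha_n\to0$ and
$\log(1/\alpha_n)\le\log(8w_n^2)=o(n\theta_n^2)$. The claim is proved.

\medskip
Now take for $w_n$ a median of $\cT_n$ under $\Pn$. This sequence is central by
(A.7). The levels $P_0^n(\cT_n>w_n)$ belong to $\mathbb L$ by the claim, and so
to $\mathbb L^*$ by Lemma 5. Thus $\mathbb L^*$ is nonempty.

Finally, let $\{\alpha_n\}\in\mathbb L^*$ be arbitrary. Its critical values form
a central sequence by the definition of $\mathbb L^*$. By (2.3) the claim applies
and gives (5.1). Lemma 6 then yields $N_n/n\to e$. \done

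\end{document}
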